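# Multiloop integrals from dimension flow without auxiliary master integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The auxiliary mass flow method requires the reduction of a deformed integral family, which usually has more master integrals than the original one. We show that no deformed family is needed. For any graph and any real kinematics, the master integrals are fixed by the dimensional recurrence of their own family and by their ultraviolet poles in one strip of the complex $D$ plane. These poles are given by vacuum integrals and by integrals with fewer loops. An explicit sum over the poles converges geometrically, with no contour deformation and no undetermined constant. For the massless double pentagon, the auxiliary family with 176 master integrals drops out, and the boundary data reduce to one-loop bubbles and vacuum integrals. The method is proved here but has not been implemented.

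***Introduction —*** Precision predictions for collider processes rest on multiloop Feynman integrals with many scales. Integration-by-parts (IBP) identities reduce them to finitely many master integrals (MIs), which must then be evaluated at physical kinematics. The auxiliary mass flow (AMF) method [1] does this systematically, by solving differential equations in a mass parameter $\eta$ from $\eta=\infty$.

The price is the reduction of a family that contains $\eta$. Liu and Ma [2] lowered it by inserting $\eta$ into few propagators and iterating. For the massless double pentagon, which has 108 MIs, the auxiliary family then has 176 MIs instead of 476. The overhead persists: a recent three-loop benchmark has 316 MIs before $\eta$ is inserted and 521 after [3].

Later work has approached this cost in several ways. Analyticity reduces the number of IBP samples needed for the $\eta$ equations [4]. Combining propagators with Feynman parameters often gives smaller families [5], but a new one is needed at every step, and the implementation in AMFlow 2.0 is guaranteed only in the Euclidean region [3] (see also Ref. [6]). UNICA [7] uses only the kinematic differential equations of the original family. The number of constants it leaves free is found case by case, and general sufficiency is left open. Positivity gives bounds for Euclidean integrals [8] and, together with dimensional recurrences, for phase-space integrals [9].

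The closest earlier approach is Lee's method of dimensional recurrence and analyticity [10], built on Tarasov's relations [11]. It fixes the periodic functions in the solution of the recurrence from the poles in $D$. It needs homogeneous solutions with known analytic properties, and often extra constants from another method. Lee and Mingulov constructed such solutions as sums over poles in several examples [12]. We know of no general prescription for sectors with several MIs at physical kinematics.

In this Letter we give one and prove that it converges. The only $L$-loop family with external kinematics that has to be reduced is the original one.

***Dimension flow method with ultraviolet boundary conditions —*** Let $\Gamma$ be a connected graph without bridges, with edge set $E$ and $L$ loops. The external invariants are real and $\operatorname{Im}m_e^2\le0$. Put $s=D/2$. A scalar integral with positive indices $\nu_e$ equals $e^{-i\pi Ls/2}$ times a constant times

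$$
J(\nu,s)=\int_0^\infty\prod_{e\in E}\frac{d\alpha_e}{\alpha_e}\,f,\qquad f=\alpha^{\nu}\,U^{-s}e^{-iW},\qquad W=\frac FU, \tag{1}
$$

where $U$ and $F$ are the Symanzik polynomials. Dimensional regularization has its usual meaning: shift $m_e^2\to m_e^2+\eta$ with $\operatorname{Im}\eta<0$, let $\eta\to0$ at large $\operatorname{Re}s$, and continue in $s$.

Let $M(s)$ be the vector of the $\chi$ MIs, multiplied by $e^{i\pi Ls/2}$. Each component, with or without numerators, is a finite sum of integrals $J(\nu,s+j)$ on contractions of $\Gamma$, with integer $j$ and coefficients polynomial in $s$ [11]. Reduction at the numerical phase-space point gives

$$
M(s-1)=A(s)\,M(s), \tag{2}
$$

with $A$ rational and invertible. We take the reduction to be *complete*, meaning that its relations imply the parametric IBP identities [13,14]. These identities can always be added, and adding them can only lower $\chi$.

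Our starting observation is that infrared singularities disappear in high dimension, while ultraviolet poles multiply. The ultraviolet poles are simple to compute, and they turn out to determine the whole integral. Three properties make this precise. They are proved in the Supplemental Material.

For $S\subseteq E$, let $L_S$ be its number of loops, and set

$$
\nu_S=\sum_{e\in S}\nu_e,\qquad \omega(S)=\nu_S-L_Ss,\qquad s_0=\max_{S\subsetneq E}\frac{\nu_{E\setminus S}}{L-L_S}.
$$

The denominator is positive because $\Gamma$ has no bridge. For the vector $M$, we write $s_0$ for the largest value of $s_0-j$ among its scalar terms.

**Proposition 1.** *$J$ is meromorphic for $\operatorname{Re}s>s_0$. Its poles there lie in $\mathcal P=\{m/l:\ m\in\mathbb Z,\ 1\le l\le L\}$. It grows at most polynomially as $|\operatorname{Im}s|\to\infty$ in vertical strips.*

Fix $s_*>s_0$. Call a nonempty set $S$ *divergent* if $m_S=L_Ss_*-\nu_S$ is a nonnegative integer. Rescale $\alpha_e\to\rho\alpha_e$ for $e\in S$, and let $T_Sf$ be the coefficient of $\rho^{\omega(S)+m_S}$ in $f$. Let $h(\alpha)=e^{-\alpha}\sum_{k\le\kappa}\alpha^k/k!$, with an integer $\kappa\ge Ls_*$.

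**Proposition 2.** *At $s_*$, $J$ has the same principal part as*

$$
\sum_{r\ge1}(-1)^{r+1}\sum_{S_1\subsetneq\dots\subsetneq S_r}\int\prod_{e\in E}\frac{d\alpha_e}{\alpha_e}\prod_{e\in S_r}h(\alpha_e)\;T_{S_1}\cdots T_{S_r}f, \tag{3}
$$

*where the $S_i$ are divergent sets. Each term is a finite sum of products of equal-mass vacuum integrals and one scalar integral on $\Gamma/S_r$. The latter has fewer than $L$ loops, and is absent if $S_r=E$.*

Equation (3) is the $R$ operation in parametric form [15], with counterterms regulated by a common mass [16]. We need it in arbitrary rational dimension and for massless on-shell kinematics, so we include a proof.

**Proposition 3.** *There is a rational matrix $Q(s)$ such that*

$$
Q(s-1)A(s)Q(s)^{-1}=s^L\,[B_0+O(1/s)],\qquad \det B_0\ne0. \tag{4}
$$

*Let $a$ and $b$ exceed the spectral radii of $B_0$ and $B_0^{-1}$. Let $c>\max(s_0,0)$ with $c\notin\mathcal P$. Then*

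$$
\|A(s+1)\cdots A(s+N)\|\le C\,a^N N!^{\,L}, \tag{5}
$$

$$
\|M(c+k+iy)\|\le C\,\frac{b^k}{k!^{\,L}\,(1+|y|)^2}. \tag{6}
$$

*The first bound is uniform on compact sets avoiding the poles of the $A(s+j)$. The second holds for all real $y$ and all integers $k\ge k_0$, for some $k_0$. Moreover, $M$ tends to zero as $|\operatorname{Im}s|\to\infty$ in vertical strips to the right of $c+k_0$.*

Now choose $c$ also so that $A^{-1}$ has no pole with $\operatorname{Re}s>c$. Equation (3) gives the principal parts of $M$ at the finitely many points of $\mathcal P$ in $(c,c+1)$. These are the boundary conditions. All principal parts further to the right follow from $M(s+1)=A(s+1)^{-1}M(s)$.

**Theorem.** *Set $K=\lceil \mathrm e\,(ab)^{1/L}N\rceil$ and $\Lambda=(K/\mathrm e)^L/b$, and define*

$$
M_N(s)=A(s+1)\cdots A(s+N)\sum_{c<z_*<c+K}\operatorname*{Res}_{z=z_*}\frac{\Lambda^{z-s-N}M(z)}{s+N-z}, \tag{7}
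$$

*where $z_*$ runs over $\mathcal P$. Then*

$$
\|M(s)-M_N(s)\|\le C\,\mathrm e^{-LN}, \tag{8}
$$

*uniformly on compact sets avoiding $\mathcal P$ and the poles of the $A(s+j)$, $j\ge1$. Every coefficient of the $\epsilon$ expansion converges at the same rate.*

*Proof.* Put $s'=s+N$ and $c_1=c+k_0$. Since $ab>1$, we have $K\ge\mathrm eN$. For large $N$, the point $s'$ therefore lies between the lines $\operatorname{Re}z=c_1$ and $\operatorname{Re}z=c+K$, at distance at least 1 from both. Apply the residue theorem to $\Lambda^{z-s'}M(z)/(z-s')$ in this strip. The horizontal sides vanish by Proposition 3, so

$$
M(s')=\sum_{c_1<z_*<c+K}\operatorname*{Res}_{z=z_*}\frac{\Lambda^{z-s'}M(z)}{s'-z}+\mathcal E_{c+K}-\mathcal E_{c_1},
$$

$$
\mathcal E_\sigma=\frac1{2\pi i}\int_{\operatorname{Re}z=\sigma}\frac{\Lambda^{z-s'}M(z)}{z-s'}\,dz .
$$

By Eq. (6), $\|\mathcal E_{c_1}\|\le C\Lambda^{c_1-\operatorname{Re}s'}$ and

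$$
\|\mathcal E_{c+K}\|\le C\Lambda^{c-\operatorname{Re}s'}\frac{(b\Lambda)^K}{K!^{\,L}}\le C\Lambda^{c-\operatorname{Re}s'},
$$

where we used $K!\ge(K/\mathrm e)^K$. The finitely many poles between $c$ and $c_1$ also contribute $O(\Lambda^{c_1-\operatorname{Re}s'})$. The sum in Eq. (7) thus differs from $M(s')$ by at most $\Lambda^{-N}$ times a fixed power of $N$.

Multiply by $A(s+1)\cdots A(s+N)$, and use Eq. (5) with a slightly smaller constant $a'<a$. The factor $(a'/a)^N$ absorbs all powers of $N$. By Stirling's formula the error is at most

$$
C\,a^N(N/\mathrm e)^{LN}\Lambda^{-N}=C\big[ab\,(N/K)^L\big]^N\le C\,\mathrm e^{-LN}.
$$

The excluded set is discrete, so the estimate holds on a small circle around $s=2$. Cauchy's formula gives the claim for the Laurent coefficients. ∎

The proof used only the recurrence, the poles in one strip and polynomial growth. These data therefore determine $M$ uniquely, and no periodic function or constant remains to be fixed.

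The integrals on $\Gamma/S_r$ are computed by the same theorem. Each iteration removes at least one loop, so there are at most $L$ levels. At one loop only $S=E$ is divergent, and the boundary data are tadpoles. The vacuum integrals are process independent and of the same kind as the boundary input of Ref. [1].

The same data also define a continuous flow. Multiply $Q$ by a scalar so that it is polynomial, and put $\Phi(z)=\Gamma(Lz)Q(z)M(z)$. By Eq. (4),

$$
\Delta(z)\Phi(z-1)=P(z)\Phi(z),
$$

where $\Delta$ is a monic polynomial and $P$ is a matrix polynomial of the same degree, with leading coefficient $B_0/L^L$. Define

$$
\Psi(x)=\frac1{2\pi i}\int_{\operatorname{Re}z=c+1}x^z\,\Phi(z)\,dz,\qquad |\arg x|<\frac{\pi L}2 .
$$

With $\theta=x\,d/dx$, shifting the contour by one unit gives

$$
\big[P(\theta)-x\Delta(\theta+1)\big]\Psi=-x\Delta(\theta+1)\sum_{c<z_*<c+1}\operatorname*{Res}_{z=z_*}x^z\Phi(z). \tag{9}
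$$

The points $0$ and $\infty$ are regular singular, and the only other singular points are the eigenvalues of $B_0/L^L$. For small $x$, closing the contour to the right gives $\Psi$ as minus the convergent sum of the residues with $z_*>c+1$. Mellin inversion gives $\Phi(s)=\int_0^\infty x^{-s-1}\Psi\,dx$ near $\operatorname{Re}s=c+1$, and termwise integration near $x=0$ continues this to the right.

To see the relation to AMF, put $x=(i\eta)^{-L}$. Formally, the transform inserts $e^{-i\eta U^{1/L}}$ into the Schwinger integral, where AMF inserts $e^{-i\eta\sum_e\alpha_e}$. At one loop the two agree, and the inversion corresponds to the dimension-changing transformation of Ref. [17]. At higher loops, this choice of regulator is what lets Eq. (9) follow from the undeformed reduction.

***A pedagogical example —*** Consider the massless two-loop sunrise at the timelike point $p^2=1$. There is one MI, with $\nu=(1,1,1)$, and

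$$
U=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1,\qquad W=-\frac{\alpha_1\alpha_2\alpha_3}{U},\qquad
A(s)=-\frac{6(2s-3)(3s-4)(3s-5)}{s-2}.
$$

Here $s_0=3/2$ and $B_0=-108$. We may take $c=7/4$, and $ab$ arbitrarily close to 1. The basic strip contains the points $s=2$ and $s=5/2$.

Chains containing a two-edge set drop out of Eq. (3). Either the quotient is a scaleless tadpole, or $T_ST_Ef=0$. Only $S=E$ remains. Its residue at $s=(3+m)/2$ is a projective integral of $-\tfrac12U^{-s}(-iW)^m/m!$, which becomes a Dirichlet integral under $\alpha_e\to1/\alpha_e$. The boundary conditions are

$$
r_1=-\frac i4,\qquad r_2=\frac\pi{210}.
$$

The recurrence gives $r_{m+2}=r_m/A\big(\tfrac{m+5}2\big)$, so $r_3=i/1440$, $r_4=-\pi/120120$, and so on. Equation (7) becomes

$$
J_N(s)=A(s+1)\cdots A(s+N)\sum_{m=1}^{2K}\frac{r_m\,\Lambda^{(3+m)/2-s-N}}{s+N-(3+m)/2},
$$

with error $O(\mathrm e^{-2N})$. The known result is

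$$
J=(-i)^{2s-3}\,\frac{\Gamma(3-2s)\,\Gamma(s-1)^3}{\Gamma(3s-3)},
$$

and it has exactly these residues. Its timelike phase is encoded in the two boundary numbers, with no path around a threshold.

***Applications to multileg families —*** At two loops $\mathcal P=\frac12\mathbb Z$, so the basic strip contains two points. Contracting a one-loop subgraph leaves a single branch of the graph. For every two-loop process, the boundary data therefore consist of one-loop integrals and the equal-mass vacuum integrals of Ref. [18].

For the massless double pentagon of Ref. [2], the three branches carry the legs $\{p_1,p_2\}$, $\{p_4,p_5\}$ and $\{p_3\}$. The first two give one-mass triangles, which reduce to bubbles in $s_{12}$ and $s_{45}$. The third gives scaleless bubbles. The same holds in all subsectors.

Thus all MIs of this family, at every real phase-space point, follow from a recurrence of size at most 108, Gamma functions and vacuum integrals. For the corner integral $s_0=4$, and the first possible poles above $s_0$ lie at $D=9$ and $D=10$. They involve $T_E$ at orders 1 and 2, and the two five-edge cycles at order 0.

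At three loops the strip contains four points, and the quotients have at most two loops. Table I compares the auxiliary families needed by the different methods.

| Family | MIs of the original family | AMF | Feynman parameters | This work |
|---|---|---|---|---|
| Massless double pentagon [2] | 108 | 176 | – | 0 |
| One-mass double pentagon [5] | 142 | – | 69 | 0 |
| Three-loop five-point [3] | 316 | 521 | 150 | 0 |

*Table I. The last three columns give the number of MIs in the first auxiliary family at full loop order, vacuum integrals aside. Nonzero entries are quoted from the references. A dash marks a value not quoted here.*

We add four comments.

1) By Eq. (8), the number of matrix–vector steps is linear in the number of digits. The steps act on truncated Laurent series, so one run gives the $\epsilon$ expansion to any chosen order. Errors in the boundary data are amplified by at most $\mathrm e^{O(N)}$, so the working precision is also linear in the number of digits.

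2) The factor $(ab)^{1/L}$ in $K$ is large when the eigenvalues of $B_0$ are widely spread, as can happen for hierarchical scales. Equation (9) is then preferable. For fixed $\chi$ and $L$, its integration ray can be kept at a fixed angle from the singular points. Each series re-expansion then multiplies $|x|$ by a fixed factor, and $O(1+\log ab)$ expansions suffice.

3) The matrix $A(s)$ requires reducing integrals with $L$ additional dots [11], with $s$ as the only symbolic variable. The reduction keeps all symmetries and vanishing sectors of the original family, which must be reduced in an amplitude calculation anyway. If only the values of given MIs are wanted, the Feynman-parameter method can work with a smaller system than ours.

4) We make no claim about running times. The theorem covers uncut graphs with quadratic propagators, and does not treat linear propagators or phase-space integrals.

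***Summary and outlook —*** We have shown that a Feynman integral is determined by its dimensional recurrence and its ultraviolet poles, and we have given a geometrically convergent formula for it. The formula holds at every loop order and all real kinematics, including infrared-divergent integrals and thresholds. It removes the auxiliary MIs that Ref. [2] reduced in number, and it replaces the iteration over propagators by an iteration over loops. The next steps are an implementation and an extension to linear and cut propagators.

## Supplemental Material

***A. Proof of Proposition 1 —*** For later use we let the $\nu_e$ be complex and close to positive integers. We use Hepp sectors [19], refined by a threshold:

$$
\alpha_1\le\dots\le\alpha_k\le1\le\alpha_{k+1}\le\dots\le\alpha_n,\qquad 0\le k\le n=|E|.
$$

Put $S_j=\{1,\dots,j\}$. The small variables are $t_j=\alpha_j/\alpha_{j+1}$ for $j<k$, and $t_k=\alpha_k$. The large variables are $y_{k+1}=\alpha_{k+1}$, and $y_j=\alpha_j/\alpha_{j-1}$ for $j>k+1$.

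The leading monomial of $U$ is the product of the $\alpha_j$ with $L_{S_j}>L_{S_{j-1}}$. Each monomial of $U$ equals the leading one times a monomial in the ratios $\alpha_j/\alpha_{j+1}$. Hence

$$
f=\prod_{j\le k}t_j^{\omega(S_j)}\prod_{j>k}y_j^{\omega(E)-\omega(S_{j-1})}\;\varphi,\qquad \varphi=u^{-s}e^{-iW}, \tag{10}
$$

where $u\ge1$ is a polynomial in these ratios. The measure is $\prod dt_j/t_j\prod dy_j/y_j$.

Let $\bar q_e(\alpha)$ be the momentum in edge $e$ at the stationary point of the Gaussian loop integral. By Kirchhoff's formula it is an average over spanning trees, weighted by the monomials of $U$, of the momentum routed through $e$. Stationarity gives

$$
W=\sum_e\alpha_ew_e,\qquad \frac{\partial W}{\partial\alpha_e}=w_e,\qquad w_e=m_e^2-\bar q_e^{\,2}.
$$

In particular $|e^{-iW}|\le1$. Each $w_e$ is a polynomial in the ratios divided by $u^2$. The ratios are $t_j$, $t_k/y_{k+1}$ and $1/y_j$, so all $t$ derivatives of $u$ and $w_e$ are bounded uniformly in $y$.

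Only the small $\alpha_e$ depend on $t$, and they are monomials in $t$. Therefore $\partial_{t_j}W=\sum_{e\le j}w_e\,\partial_{t_j}\alpha_e$ is bounded, together with all its $t$ derivatives. For bounded $\operatorname{Re}s$ we obtain

$$
|\partial_t^{\mu}\varphi|\le C_\mu(1+|s|)^{|\mu|},
$$

uniformly in $y$. The bound is also uniform under $m_e^2\to m_e^2+\eta$ with $|\eta|\le1$ and $\operatorname{Im}\eta\le0$.

For $\operatorname{Re}s>s_0$, all $y$ exponents in Eq. (10) have negative real part, so the $y$ integrals converge absolutely. The $t$ integrals are continued by repeated use of

$$
\int_0^1t^{\omega-1}\varphi\,dt=\frac{\varphi(1)}\omega-\frac1\omega\int_0^1t^{\omega}\,\partial_t\varphi\,dt .
$$

The result is meromorphic in $(\nu,s)$, with simple poles on hyperplanes $\omega(S)+m=0$, $m\in\mathbb Z_{\ge0}$. At integer $\nu$ it grows at most polynomially in vertical strips.

For $\operatorname{Im}\eta<0$ the $y$ integrals converge for every $s$, so this expression is the continuation of the ordinary integral from $\operatorname{Re}s\ll0$. Dominated convergence gives the limit $\eta\to0$. ∎

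***B. Proof of Proposition 2 —*** We use the $\nu_e$ as analytic regulators, following Speer [20], and work near the base point $(\nu,s_*)$. For divergent $S$, put $\lambda(S)=\omega(S)+m_S$ with $m_S$ held fixed. This linear function vanishes at the base point. Put $\lambda(\emptyset)=0$.

For a chain $\mathcal C=(S_1\subsetneq\dots\subsetneq S_r)$ of divergent sets, let $I_{\mathcal C}$ be the integral in Eq. (3). Let $I_\emptyset=J$. We must show that $\mathcal R=\sum_{\mathcal C}(-1)^rI_{\mathcal C}$ is holomorphic at the base point.

*Step 1: the terms factorize.* Put $S_0=\emptyset$. Rescale the parameters in $S_i\setminus S_{i-1}$ by $\rho_i\cdots\rho_r$. The standard factorization of the Symanzik polynomials gives

$$
U=\prod_i\rho_i^{L_{S_i}}\Big[U_{\Gamma/S_r}\prod_iU_{S_i/S_{i-1}}+O(\rho)\Big],\qquad W=W_{\Gamma/S_r}+O(\rho_r).
$$

For a disconnected minor, $U$ is the product over its components. Thus $f$ is $\prod_i\rho_i^{\omega(S_i)}$ times a joint power series in the $\rho_i$, and expansions along nested sets commute.

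Each coefficient is a finite sum of products of factors $\alpha^{\nu'}U^{-s-j}$, with $\nu'-\nu\ge0$, one for each minor. The factor on $\Gamma/S_r$ also carries $e^{-iW_{\Gamma/S_r}}$. The factor on the block $S_i/S_{i-1}$ is homogeneous of degree $\lambda(S_i)-\lambda(S_{i-1})$. Multiplied by $\prod h(\alpha_e)$, it integrates to a sum of Euclidean vacuum integrals with unit masses. A divergent set contains a loop, so $\Gamma/S_r$ has fewer than $L$ loops.

*Step 2: the argument of Section A applies to each factor.* For vacuum factors, $h$ makes the $y$ integrals converge.

For the quotient, fix the parameters in $S=S_r$ and a sector of $\Gamma/S$. For small $\rho$ we are in a sector of $\Gamma$ with $S=S_j$, $j\le k$. There $t_j$ is a constant times $\rho/(t_{j+1}\cdots t_k)$, and the later variables are the sector variables of $\Gamma/S$. By Eq. (10), the coefficient of $\rho^{\omega(S)+m}$ consists of powers of the remaining $t$'s, the *same* powers of the $y$'s, and $\partial_{t_j}^m\varphi|_{t_j=0}$. The last factor has bounded $t$ derivatives.

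Write $T_Sf=\sum_lv_l(\alpha_S)\,g_l(\alpha_{E\setminus S})$ with linearly independent $v_l$. Each $g_l$ is a linear combination of values of $T_Sf$ at fixed $\alpha_S$, so it has the form just described. The operators $T_{S_i}$ with $i<r$ act only on the $v_l$.

Hence $\int g_l$ is meromorphic for $\operatorname{Re}s>s_0$, with poles arising only from the $t$ integrals. For large $\operatorname{Re}s$ it equals the sum of the scalar integrals of Step 1, and by continuation it does so everywhere.

*Step 3: residues.* Let $g$ be the integrand of one factor, and let $X$ be a subset of its edges. Suppose that the term of degree $\lambda$ in its expansion under $\alpha_X\to\rho\alpha_X$ is $\sum v(\alpha_X)\,g'$. Near a generic point of $\lambda=0$,

$$
\int g=\frac1\lambda\sum\Pi(v)\int g'+\text{regular}, \tag{11}
$$

where $\Pi(v)$ is the analytically continued integral of $v$ over $\max_{e\in X}\alpha_e=1$.

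Indeed, the pole comes from $\int_0^1t_{|X|}^{\lambda-1}dt_{|X|}$, in the sectors where $X$ consists of the $|X|$ smallest parameters and these lie below 1. On $\lambda=0$, the remaining integrations run exactly once over the sectors of $\Pi(v)$ and of $\int g'$.

*Step 4: cancellation.* Consider a pole of $I_{\mathcal C}$ from a subset $X$ of the block following $S_{i-1}$. This block is a vacuum block for $i\le r$, and the quotient for $i=r+1$. Put $S=S_{i-1}\cup X$.

By Step 1, the degrees that occur are $\omega(S)+m-\lambda(S_{i-1})$ with $m\ge0$. Such a degree vanishes at the base point exactly when $S$ is divergent and $m=m_S$. The factors $h=1+O(\alpha^{\kappa+1})$ produce no further cases, because $\omega(S)+\kappa+1>0$ there. Different blocks involve disjoint sets of indices, so at a generic point of a polar hyperplane only one factor is singular.

There are two kinds of pole:

(i) $S$ does not belong to $\mathcal C$.

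(ii) $S=S_i$, which is the overall pole of a vacuum block.

Pair the pole of kind (i) of $I_{\mathcal C}$ with the pole of kind (ii) of $I_{\mathcal C\cup\{S\}}$ at the same $S$. This is a bijection between the two kinds. By Eq. (11) and the commutativity in Step 1, both residues contain the same projective integral over $X$ and the same remaining integrals. The factors $h$ on the edges outside $X$ also agree. The two chains differ in length by one, so the residues cancel in $\mathcal R$.

Thus $\mathcal R$ has at most simple poles on finitely many hyperplanes through the base point, and all its residues vanish. It is therefore holomorphic there. All indices in the factors are positive, so a pole of a factor requires a loop in $X$ and its position depends on $s$. Each $I_{\mathcal C}$ can therefore be restricted to integer $\nu$, which gives Eq. (3). ∎

***C. Proof of Proposition 3 —*** Put $G=U+F$. The Lee–Pomeransky integral [21]

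$$
\tilde J(\nu,s)=\int\prod_e dx_e\,x_e^{\nu_e-1}\,G^{-s}
$$

equals $J(\nu,s)$ times a rational function of $s$ times

$$
\gamma(s)=e^{-i\pi Ls/2}\,\frac{\Gamma((L+1)s)}{\Gamma(s)}.
$$

The parametric IBP identities [13,14] state that the map from forms in $\mathbb C[s,x,G^{-1}]\,G^{-s}d^nx$ to integrals is well defined, and that it sends exact forms to subsector integrals. They are finite linear relations with coefficients polynomial in the kinematics. They extend from the massive Euclidean region to $\operatorname{Im}\eta<0$ by analyticity, and survive $\eta\to0$ by Section A.

We use the regularity theorem for Gauss–Manin systems [22,23], in the Mellin form of Loeser and Sabbah [24]. Let $\sigma$ denote the shift $s\to s+1$. For any nonzero polynomial $G$, the above forms modulo exact forms make up a regular holonomic $\mathcal D$-module on $\mathbb C^*$, on which $\sigma$ acts as $t^{-1}$ and $s$ as $t\partial_t$. Each element is therefore annihilated by an operator that is Fuchsian at $t=0$ and $t=\infty$. For our integrals this gives

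$$
\sum_{k=0}^rp_k(s)\,\sigma^k\tilde J=\beta,\qquad \deg p_0=\deg p_r\ge\deg p_k, \tag{12}
$$

with nonzero polynomials $p_0,p_r$ and a combination $\beta$ of subsector integrals. By completeness, Eq. (12) holds in the $\mathbb C(s)$-vector space $V$ with basis $\gamma M$.

Let $\mathcal O$ be the ring of rational functions regular at $s=\infty$. Call $v\in V$ *bounded* if all $\sigma^kv$, $k\in\mathbb Z$, lie in one finitely generated $\mathcal O$-module. Bounded vectors form a $\mathbb C(s)$-subspace, because $R(s+k)/R(s)\in\mathcal O$ for any nonzero rational $R$.

By induction on the number of edges, $\beta$ is bounded. Divide Eq. (12) by $p_r$ and shift upward, then divide by $p_0$ and shift downward. This expresses every $\sigma^k\tilde J$ over $\mathcal O$ through $\tilde J,\dots,\sigma^{r-1}\tilde J$ and the shifts of $\beta/p_0$ and $\beta/p_r$. Hence $\tilde J$ is bounded, and so is every vector of $V$.

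The $\mathcal O$-span of all shifts of a basis is then finitely generated and stable under $\sigma^{\pm1}$. Since $\mathcal O$ is a principal ideal domain, this span is free of rank $\chi$. In a basis $\gamma QM$ of it, the shift matrix and its inverse are both regular at infinity. Because $\gamma(s)/\gamma(s-1)\sim\text{const}\cdot s^L$, Eq. (4) follows.

Write the right side of Eq. (4) as $s^LB(s)$. In a suitable norm, $\|B(s)\|\le a'<a$ for large $|s|$. Also $\prod_{j\le N}|s+j|$ is at most $N!$ times a power of $N$, and $Q^{\pm1}$ grows polynomially. This gives Eq. (5).

In another norm, $\|B(z)^{-1}\|\le b'<b$ for large $\operatorname{Re}z$. Starting from a line $\operatorname{Re}z=c+j_0$ in that region,

$$
\|QM(z+k)\|\le b'^{\,k}\prod_{j=1}^k|z+j|^{-L}\;\|QM(z)\|.
$$

By Proposition 1, the last factor grows polynomially in $\operatorname{Im}z$. A fixed number of the factors $|z+j|^{-L}$ overcomes this growth and that of $Q^{-1}$. In the remaining factors we use $|z+j|\ge j$. Powers of $k$ are absorbed by $(b'/b)^k$, which gives Eq. (6). Starting from a strip of width one, with $|\operatorname{Im}z|\ge1$, gives the decay in strips. ∎
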